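\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}

\title{The Recognition of $\varphi$-Tolerance Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $\varphi$-tolerance graph every vertex has an interval and a tolerance, and two vertices are adjacent when their intervals overlap by at least the value of $\varphi$ on their tolerances. Recognition is known to be NP-complete for $\varphi=\min$ and $\varphi=\max$. In this article we show that these two cases are exceptional. Let $\varphi$ be any nondecreasing tolerance function that is semialgebraic or, more generally, definable in an o-minimal structure. If the mixed second derivative of $\varphi$ is nonzero on some open set, then recognizing $\varphi$-tolerance graphs is hard for the existential theory of the reals, even on complements of bipartite graphs. For smooth semialgebraic functions, and for homogeneous ones that are smooth off the diagonal, we obtain a complete classification. Recognition takes linear time if $\varphi$ is constant, is NP-complete if $\varphi$ is a reparametrized weighted mean of $\min$ and $\max$, and is $\ER$-complete in every other case. Our main tools are a substitution operation on sign patterns and a calibration gadget. Together they force part of every representation into a region where $\varphi$ is almost bilinear.
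\end{abstract}

\section{Introduction}

\subsection{Tolerance functions and related graph classes}

A \emph{tolerance function} is, in this article, a symmetric function $\varphi:(0,\infty)^2\to(0,\infty)$ that is nondecreasing in each argument. A graph $G=(V,E)$ is a \emph{$\varphi$-tolerance graph} if one can assign to every vertex $v$ an interval $I_v=[l_v,r_v]$ and a number $t_v>0$ such that, for distinct $u,v$,
\[
uv\in E\iff |I_u\cap I_v|\ge\varphi(t_u,t_v).
\]
Such an assignment is a \emph{representation} of $G$. Constant functions give the interval graphs, which can be recognized in linear time~\cite{BL}. The function $\min$ gives the tolerance graphs of Golumbic and Monma~\cite{GM}. The general model is due to Jacobson, McMorris and Mulder~\cite{JMM}. Its standard instances are the minimum, maximum, sum and product, and polynomial functions have also been studied~\cite{GJT,GT}.

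Tolerance graphs have representations of polynomial size~\cite{HS}, and Mertzios, Sau and Zaks~\cite{MSZ} proved that their recognition is NP-complete. Kaufmann, Kratochv\'il, Lehmann and Subramanian~\cite{KKLS} proved NP-hardness for $\max$-tolerance graphs, which they identified with the intersection graphs of homothetic triangles. That result was extended to the homothets of every convex polygon~\cite{KP,Br}. Each of these proofs relies on a geometric model specific to its class. To our knowledge, the complexity of recognition has not been determined for the product, nor for any general family of tolerance functions.

The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of systems of polynomial equations and inequalities over the reals. It contains NP, and the containment is believed to be strict; see~\cite{SCM}. Recognition is $\ER$-complete for several individual classes, including segment graphs~\cite{KM} and disk and dot product graphs~\cite{MM,KaM}. The proofs recover a line arrangement from any representation. For a general $\varphi$ there are no lines to recover. One obtains arrangements of curves, and these need not be stretchable.

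\subsection{Our contribution}

Call $\varphi$ \emph{curved} if it is $C^2$ with $\partial_1\partial_2\varphi\ne0$ on some nonempty open set. Call it \emph{definable} if it is definable in an o-minimal expansion of the real field~\cite{vdD}. This includes all semialgebraic functions, and all functions built from arithmetic operations, $\min$, $\max$, $\exp$ and $\log$~\cite{Wi}.

Our main result is that recognition is $\ER$-hard for \emph{every} curved definable tolerance function (Theorem~\ref{main}). The function may have kinks or jumps, and its mixed derivative may change sign. A definable function that is not curved is piecewise of the form $f(s)+h(t)$. Hence only functions of this special form can have a recognition problem in NP, unless $\mathrm{NP}=\ER$.

We also prove NP-hardness for every weighted mean
\[
\varphi_\lambda=(1-\lambda)\min+\lambda\max,\qquad 0\le\lambda\le1.
\]
The case $\lambda=0$ gives a short new proof of the hardness of recognizing tolerance graphs. Together, the two results give the classification stated in the abstract (Theorem~\ref{tri}). For instance, a non-constant symmetric polynomial with nonnegative rational coefficients gives an $\ER$-complete problem if some monomial involves both variables, and an NP-complete problem otherwise. Among the power means $((s^p+t^p)/2)^{1/p}$ with $p\in\mathbb Q\cup\{\pm\infty\}$, the minimum, arithmetic mean and maximum give NP-complete problems, and all others give $\ER$-complete problems.

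We use three ideas from elsewhere. Working at a doubly exponentially small scale, where a smooth function is close to its Taylor polynomial, goes back to Abrahamsen, Miltzow and Seiferth~\cite{AMS} and to Miltzow and Schmiermann~\cite{MS}. The Ramsey property of lexicographic products in Lemma~\ref{color} is folklore. Encoding a not-all-equal clause by a forbidden cycle of inequalities is the idea of~\cite{MSZ}. The new difficulty is that an input graph prescribes neither the order nor the range of its tolerances, so both have to be forced by adjacencies alone.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:patterns} introduces sign patterns and translates them into graphs. Section~\ref{sec:curved} contains the reduction for curved functions. Section~\ref{sec:means} treats the weighted means and derives the classification. Section~\ref{sec:end} lists the cases that remain open.

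\section{Sign patterns and representations}\label{sec:patterns}

A non-edge in a representation can have four different causes. In this section we construct graphs in which, on a suitable induced subgraph, all non-edges have the same cause.

\medskip
\noindent\textbf{Notation.} The function $\varphi$ is fixed, and constants may depend on it. Given a representation, we write $\varphi_{uv}=\varphi(t_u,t_v)$. Since $\varphi$ is positive,
\begin{equation}\label{adj}
uv\in E\iff \min\{r_u-l_v,\ r_v-l_u,\ |I_u|,\ |I_v|\}\ge\varphi_{uv}.
\end{equation}
We write $u\ll v$ if $r_u-l_v<\varphi_{uv}$. We put
\[
\Delta(s,s';t,t')=\varphi(s,t)+\varphi(s',t')-\varphi(s,t')-\varphi(s',t).
\]
The function $\varphi$ is \emph{supermodular} if $\Delta(s,s';t,t')\ge0$ whenever $s\le s'$ and $t\le t'$.

\subsection{Long sets of vertices}

A set $W$ of vertices is \emph{long} in a representation if $|I_v|\ge\varphi_{vw}$ for all $v,w\in W$, including $v=w$.

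\begin{lemma}\label{long}
Every representation has the following properties.
\begin{enumerate}
\item If $y\notin W$ is adjacent to all of $W$, and $t_y\ge t_w$ for all $w\in W$, then $W$ is long.
\item Two non-adjacent vertices $u,v$ of a long set satisfy exactly one of $u\ll v$ and $v\ll u$.
\item If $x\ll v\ll y$ in a long set and $xy\in E$, then $t_v>\max\{t_x,t_y\}$ and $\varphi$ is not supermodular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|I_v|\ge\varphi_{vy}\ge\varphi_{vw}$.

(2) At least one relation holds by~\eqref{adj}. If $u\ll v$, then $r_u-l_v<|I_u|$, so $l_u<l_v$. Thus both cannot hold.

(3) We have
\[
\varphi_{xy}\le r_x-l_y=(r_x-l_v)+(r_v-l_y)-|I_v|<\varphi_{xv}+\varphi_{vy}-|I_v|.
\]
If $t_v\le t_x$, the right side is at most $\varphi_{vy}\le\varphi_{xy}$, a contradiction. The case $t_v\le t_y$ is symmetric. Finally, $|I_v|\ge\varphi_{vv}$ gives $\Delta(t_x,t_v;t_y,t_v)<0$.
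\end{proof}

\subsection{Substitution of patterns}

\begin{definition}
A \emph{pattern} is a matrix $P$ over $\{+,-\}$ with linearly ordered rows and columns. A \emph{$\varphi$-realization} of $P$ assigns numbers $s_u>0$ and $a_u$ to every row $u$, and numbers $t_z>0$ and $b_z$ to every column $z$, such that $\varphi(s_u,t_z)-a_u-b_z$ is nonzero and has sign $P(u,z)$. We call $a_u,b_z$ the \emph{offsets}. A \emph{linear realization} is defined in the same way, with $s_ut_z$ in place of $\varphi(s_u,t_z)$ and with arbitrary real $s_u,t_z$. The pattern is \emph{straight} if it has a linear realization in which $s$ and $t$ are strictly increasing.
\end{definition}

A \emph{copy} of $P$ in another pattern is a submatrix that equals $P$ in the inherited orders. Transposition preserves straightness, so each construction for columns below has a counterpart for rows.

\begin{definition}
Let $P,Q$ be patterns. The columns of $P[Q]$ are the pairs $(z,z')$ of a column of $P$ and a column of $Q$. Its rows are those of $P$, followed by the pairs $(y,u')$ of a column of $P$ and a row of $Q$. Pairs are ordered lexicographically. In column $(z,z')$, a row $u$ of $P$ has the entry $P(u,z)$. The row $(y,u')$ has the entry $+$ if $y<z$, the entry $Q(u',z')$ if $y=z$, and the entry $-$ if $y>z$.
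\end{definition}

The columns $(z,\cdot)$ form the \emph{bundle} of $z$. Each bundle is the column set of a copy of $Q$. Any choice of one column from each bundle is the column set of a copy of $P$.

\begin{lemma}\label{subst}
If $P$ and $Q$ are straight, then so is $P[Q]$.
\end{lemma}

\begin{proof}
Take increasing linear realizations $(s,a,t,b)$ of $P$ and $(s',a',t',b')$ of $Q$. Keep the numbers of the rows of $P$, and put
\begin{align*}
t_{(z,z')}&=t_z+\varepsilon t'_{z'}, & b_{(z,z')}&=b_z+\varepsilon(b'_{z'}+\Lambda_zt'_{z'}),\\
s_{(y,u')}&=\Lambda_y+s'_{u'}, & a_{(y,u')}&=s_{(y,u')}t_y-b_y+\varepsilon a'_{u'}.
\end{align*}
Consider the value $st-a-b$ in row $(y,u')$ and column $(z,z')$. For $y=z$ it equals $\varepsilon(s'_{u'}t'_{z'}-a'_{u'}-b'_{z'})$. For $y\ne z$ it tends to $s_{(y,u')}(t_z-t_y)+b_y-b_z$ as $\varepsilon\to0$. In the rows of $P$ the values tend to the original ones. All signs and both orders are therefore correct if we first choose the $\Lambda_y$ large and rapidly increasing, and then choose $\varepsilon>0$ small.
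\end{proof}

\begin{lemma}\label{color}
Let $P^1=P$ and $P^{k+1}=P[P^k]$. For every $k$-coloring of the columns of $P^k$, some copy of $P$ has all its columns of one color.
\end{lemma}

\begin{proof}
Color the columns of $P^{k+1}$ with $k+1$ colors. If the last color occurs in every bundle, choose such a column from each. Otherwise apply induction to a bundle that misses this color.
\end{proof}

We need a similar statement for orders. Let $t$ be an injective real function on a finite ordered set $Z$, and list $Z$ by increasing value of $t$. A \emph{step} is a pair of consecutive elements of this list. A \emph{cut} is a partition of $Z$ into a nonempty initial and a nonempty final segment of its given order. The \emph{width} of $t$ is the largest number of steps that cross one cut. Restricting $t$ to a subset does not increase the width, since each crossing step of the sublist spans a different crossing step of the full list.

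\begin{lemma}\label{width}
Let $P_0=P$ and $P_{c+1}=P[P_c[P_c]]$. If $t$ has width at most $c$ on the columns of $P_c$, then $t$ is strictly monotone on the columns of some copy of $P$.
\end{lemma}

\begin{proof}
If the width is $0$, there is only one column. Let $t$ have width at most $c+1$ on $P_{c+1}$. Walk along the list, in the appropriate direction, from the first column of the pattern to the last. Call a visited column a \emph{record} if it is later in the pattern than all previously visited columns. The function $t$ is monotone on the records, so we are done if every bundle contains a record.

Otherwise let $B$ be a bundle without a record. It is neither the first nor the last bundle. The first visited column that does not precede $B$ is a record, and hence lies beyond $B$. The step $J$ that reaches it jumps over all of $B$.

Color each column of $B$ according to the side of $J$ on which it lies in the list. By Lemma~\ref{color}, $B$ contains the columns of a monochromatic copy of $P_c$. Extend any cut of this copy to a cut of all columns. The step $J$ crosses the extended cut, and no step of the copy spans $J$. So $t$ has width at most $c$ on the copy, and induction applies.
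\end{proof}

For fixed $k$ and $c$, the patterns $P^k$ and $P_c$ are computable in polynomial time. They are straight whenever $P$ is.

\subsection{From patterns to graphs}

\begin{theorem}\label{graph}
Let $\varphi$ be a curved tolerance function. From a pattern $P$ one can compute in polynomial time a co-bipartite graph $H$ such that:
\begin{enumerate}
\item if $P$ is straight, then $H$ is a $\varphi$-tolerance graph;
\item if $H$ is a $\varphi$-tolerance graph, then $P$ has a $\varphi$-realization.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{color} with $k=3$ to the columns of $P$, and then to the rows of the result. We obtain a pattern $Q$ which, for any 3-colorings of its rows and columns, contains a copy of $P$ with monochromatic rows and monochromatic columns. Let $Q'$ consist of two diagonal blocks equal to $Q$, with all other entries $-$. The graph $H$ has one clique on the rows of $Q'$ and one on its columns. A row and a column are adjacent exactly when their entry is $-$.

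(1) Let $(s,a,t,b)$ be a linear realization of $Q$. On the two blocks use
\[
(\varepsilon s,\ \varepsilon^2a,\ \varepsilon t,\ \varepsilon^2b)\quad\text{and}\quad
(1+\varepsilon s,\ \tfrac12+\varepsilon s+\varepsilon^2a,\ 1+\varepsilon t,\ \tfrac12+\varepsilon t+\varepsilon^2b).
\]
The values inside the blocks are $\varepsilon^2(st-a-b)$, and the others tend to $-1/2$ as $\varepsilon\to0$. So $Q'$ has a linear realization.

Let $\varphi$ be $C^2$ near $(\sigma,\tau)$, with $\rho=\partial_1\partial_2\varphi(\sigma,\tau)\neq0$. Then
\[
\varepsilon^{-2}\Delta(\sigma,\sigma+\varepsilon s;\tau,\tau+\varepsilon t/\rho)\longrightarrow st\qquad(\varepsilon\to0).
\]
Three of the four terms of $\Delta$ can be absorbed into the offsets. Hence $Q'$ has a $\varphi$-realization, which we again denote by $(s,a,t,b)$. Give row $u$ the tolerance $s_u$ and the interval $[-\Lambda,a_u]$. Give column $z$ the tolerance $t_z$ and the interval $[-b_z,\Lambda]$. For large $\Lambda$ this represents $H$, by~\eqref{adj}.

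(2) Take a representation of $H$ and a vertex of largest tolerance. Let $W$ be the vertex set of the block that does not contain this vertex. By Lemma~\ref{long}(1), $W$ is long. Call $v\in W$ \emph{two-sided} if $x\ll v\ll y$ for some $x,y\in W$. Call it \emph{left} if no $x\in W$ satisfies $x\ll v$, and \emph{right} in the remaining case. The non-neighbors of a vertex form a clique. So, by Lemma~\ref{long}(2) and (3), a two-sided vertex has a larger tolerance than each of its non-neighbors in $W$. In particular, any two two-sided vertices are adjacent.

Choose in $W$ a copy of $P$ whose rows all have one type and whose columns all have one type. If both types are two-sided, the copy has no non-edges. Otherwise a one-sided type determines the direction of all its non-edges. After reflecting the line if necessary, a row $u$ and a column $z$ of the copy are thus non-adjacent exactly when $u\ll z$, that is, when $\varphi_{uz}-r_u+l_z>0$. The tolerances, with offsets $a_u=r_u+\varepsilon$ and $b_z=-l_z$ for small $\varepsilon>0$, form a $\varphi$-realization of $P$.
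\end{proof}

\section{The recognition problem for curved functions}\label{sec:curved}

Throughout this section $\varphi$ is curved and definable. We reduce from \emph{simple order type realizability}. An instance $\chi$ prescribes a clockwise or counterclockwise orientation for every triple of $n$ points, and asks whether such points exist in the plane. This problem is $\ER$-complete by Mn\"ev's theorem~\cite{Mn}; see also~\cite{Ma}. Moreover, there is an integer $c_0$ such that every realizable instance has a realization with coordinates in $\{1,\dots,2^{2^{c_0n}}\}$~\cite{GPS}.

We use three facts about o-minimal structures. The first is uniform finiteness, and the second follows from smooth cell decomposition and the monotonicity theorem~\cite{vdD}. The third is the uniform Yomdin--Gromov parametrization theorem of Pila and Wilkie~\cite[Section~5]{PW}.
\begin{itemize}
\item[(O1)] The members of a definable family of subsets of $\R$ have a bounded number of connected components.
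\item[(O2)] The quadrant $(0,\infty)^2$ can be partitioned into finitely many points, arcs and open sets. Each arc is vertical or is the graph of a continuous monotone function. On each open set $\varphi$ is $C^3$, and $\partial_1\partial_2\varphi$ is everywhere positive, everywhere negative, or identically zero.
\item[(O3)] For every definable family of two-dimensional subsets of $(0,1)^3$ there is a number $N$ with the following property. Each member is the union of the images of at most $N$ maps $\psi:(0,1)^2\to(0,1)^3$ of class $C^3$, whose partial derivatives of order at most $3$ are bounded by $1$ in absolute value.
\end{itemize}

\subsection{Area systems}

We first force the order of the tolerances.

\begin{lemma}\label{order}
From a pattern $P$ one can compute in polynomial time a pattern $P^*$ such that $P^*$ is straight if $P$ is, and every $\varphi$-realization of $P^*$ has $s$ and $t$ strictly monotone on some copy of $P$.
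\end{lemma}

\begin{proof}
By (O1) there is an integer $c$ such that every set
\begin{equation}\label{level}
\{t:\varphi(s,t)-\varphi(s',t)>\theta\}
\end{equation}
has at most $c/2$ components. Apply Lemma~\ref{width} with this $c$ to the columns of $P$, obtaining $P'$, and then to the rows of $P'$, obtaining $P''$.

For every cut of the columns of $P''$ add two rows. One is $-$ before the cut and $+$ after it, and is placed at the end. The other is its negative, and is placed at the beginning. This preserves straightness: choose $\tau$ between the two sides of the cut, and give the new rows values $s$ that are very large and very negative respectively, with offsets $a=s\tau$. In the same way add two columns for every cut of the rows. The result is $P^*$.

In a $\varphi$-realization, subtract the inequalities of the two rows added for a cut. This shows that a set of the form~\eqref{level} contains the values $t_z$ of one side of the cut and none of the other side. Hence $t$ is injective and has width at most $c$ on the columns of $P''$. The same holds for $s$ on the rows. Lemma~\ref{width} gives a copy of $P'$ on which $s$ is monotone, and inside it a copy of $P$ on which $t$ is monotone as well.
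\end{proof}

Next we compare the areas of rectangles that touch at a corner.

\begin{definition}
An \emph{area system} consists of two finite ordered sets $S,T$ and a nonempty set of \emph{constraints} $(p,q,r;x,y,z)$. Here $q$ lies strictly between $p$ and $r$ in $S$, and $y$ lies strictly between $x$ and $z$ in $T$. Each triple may run in either direction.

Strictly monotone maps $s:S\to\R$ and $t:T\to\R$ satisfy the constraint \emph{up to the factor $\gamma\ge1$} if
\[
|s_p-s_q|\,|t_x-t_y|<\gamma\,|s_q-s_r|\,|t_y-t_z|.
\]
The system is \emph{solvable} if some increasing maps satisfy all constraints with $\gamma=1$.

A \emph{$\varphi$-solution} is a pair of strictly monotone positive maps $s,t$ such that
\[
|\Delta(s_p,s_q;t_x,t_y)|<|\Delta(s_q,s_r;t_y,t_z)|
\]
for every constraint, and such that $\varphi$ is $C^3$ with $\partial_1\partial_2\varphi\ne0$ on a neighborhood of the smallest rectangle containing $s(S)\times t(T)$.
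\end{definition}

In a $\varphi$-solution, $|\Delta|$ is the integral of $|\partial_1\partial_2\varphi|$ over the corresponding rectangle. We call it the \emph{mass} of the rectangle. Mass is additive and monotone under inclusion.

Ordinary solutions are preserved by increasing affine maps of either coordinate. Consequently, we may insert the sets $S'$ and $T'$ of one solvable system, each as a consecutive block, anywhere in the sets $S$ and $T$ of another, and the union is solvable.

\begin{lemma}\label{area}
From an area system $\mathcal A$ one can compute in polynomial time a pattern that is straight if $\mathcal A$ is solvable, and that has a $\varphi$-realization only if $\mathcal A$ has a $\varphi$-solution.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $m_0$ exceed twice the number of points and arcs in (O2). Take disjoint copies $\mathcal A_{ij}$ of $\mathcal A$ for $1\le i,j\le m_0$. Concatenate their sets $S$ in the lexicographic order of $(i,j)$, and their sets $T$ in that of $(j,i)$. The elements of these sets are the \emph{reference} rows and columns. They form one block of the pattern, with all entries $-$.

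For each constraint $(p,q,r;x,y,z)$ add a block with new rows $p',q',r'$ and new columns $x',y',z'$. Place $p'$ next to $p$, on the side away from $q$. Place $q'$ next to $q$ on the side of $r$, and $r'$ next to $r$ on the side of $q$. In a gap between consecutive reference rows, the new rows attached to the earlier one come first. Place the columns by the same rule. Thus
\begin{equation}\label{incl}
[p,q]\times[x,y]\subseteq[p',q']\times[x',y'],\qquad [q',r']\times[y',z']\subseteq[q,r]\times[y,z],
\end{equation}
where brackets denote the interval between two elements in either order. Let $\kappa=1$ if the two triples run in the same direction, and $\kappa=-1$ otherwise. The entries of the block are $\kappa$ times
\[
\begin{array}{c|ccc}
 &x'&y'&z'\\\hline
p'&-&+&-\\
q'&+&+&-\\
r'&-&-&+
\end{array}
\]
Number the blocks. An entry whose row and column belong to different blocks is $+$ if the block of the row comes first, and $-$ otherwise. Call this pattern $P$, and output the pattern $P^*$ of Lemma~\ref{order}.

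For a linear realization or a $\varphi$-realization, let $E(u,w)$ denote the value whose sign is the entry $(u,w)$. In a constraint block put
\begin{align*}
D_1&=E(p',x')+E(q',y')-E(p',y')-E(q',x'),\\
D_2&=E(q',y')+E(r',z')-E(q',z')-E(r',y').
\end{align*}
The offsets cancel, so $D_1$ and $D_2$ are the second differences of $st$, or of $\varphi$, over the two primed rectangles. Also
\begin{equation}\label{six}
D_2-D_1=E(r',z')+E(p',y')+E(q',x')-E(p',x')-E(q',z')-E(r',y').
\end{equation}

\emph{Suppose that $\mathcal A$ is solvable.} Solve the union of the copies. Give the new rows and columns values in the prescribed order, so close to their reference values that $\kappa D_2>\kappa D_1>0$ in every constraint block. The five positions $p'x'$, $p'y'$, $q'x'$, $q'z'$, $r'y'$ form a tree on the six rows and columns. Hence the offsets can be chosen to give them arbitrary values.

First make these five values zero. Then $E(q',y')=D_1$ and $E(r',z')=D_2-D_1$ have sign $\kappa$, while
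\[
E(p',z')=-(s_{p'}-s_{q'})(t_{x'}-t_{z'}),\qquad E(r',x')=-(s_{p'}-s_{r'})(t_{x'}-t_{y'})
\]
have sign $-\kappa$. A small perturbation of the five zeros now realizes the block. Large offsets realize the reference block. Finally, in the $i$th block add $i\Lambda$ to the row offsets and subtract $i\Lambda$ from the column offsets. For large $\Lambda$ this realizes the remaining entries. So $P$ is straight, and hence so is $P^*$.

\emph{Suppose that $P^*$ has a $\varphi$-realization.} Then $P$ has one with $s$ and $t$ strictly monotone. Let $X_i$ be the interval spanned by the $s$-values of all rows, reference or new, that come from $\mathcal A_{i1},\dots,\mathcal A_{im_0}$. Define $Y_j$ likewise for the columns. The $X_i$ are disjoint, and so are the $Y_j$. A monotone or vertical arc meets fewer than $2m_0$ of the $m_0^2$ rectangles $X_i\times Y_j$. So one of them avoids all points and arcs of (O2), and lies in one of its open sets.

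Consider a constraint of the corresponding copy $\mathcal A_{ij}$. The signs in its block give $\kappa D_2>0$ and, by~\eqref{six}, $\kappa D_2>\kappa D_1$. In particular, $\partial_1\partial_2\varphi$ is not zero on the open set. It has constant sign there, and $s,t$ are monotone, so $D_1$ and $D_2$ have the same sign. Thus $|D_1|<|D_2|$. By~\eqref{incl}, the reference values of $\mathcal A_{ij}$ form a $\varphi$-solution.
\end{proof}

\subsection{The calibration gadget}

A $\varphi$-solution may lie close to a singularity of $\varphi$, or far out in the quadrant, where mass is very different from area. The next lemma finds a place where the two are almost proportional after a change of coordinates.

\begin{lemma}\label{calib}
From an area system $\mathcal B$ on sets $S,T$ one can compute in polynomial time an area system $\widehat{\mathcal B}$ with the following properties.
\begin{enumerate}
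\item If $\mathcal B$ is solvable, then so is $\widehat{\mathcal B}$.
\item If $\widehat{\mathcal B}$ has a $\varphi$-solution, then there are bounded intervals $X,Y$ and strictly monotone maps $S\to X$, $T\to Y$ such that, for every $\eta\in(0,1]$, each constraint of $\mathcal B$ whose two triples have images of diameter at most $\eta|X|$ and $\eta|Y|$ is satisfied up to the factor $1+\eta/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Normalized coordinates.} Let $R=[s_0,s_1]\times[t_0,t_1]$ be any rectangle near which $\varphi$ is $C^3$ with $\partial_1\partial_2\varphi\ne0$. Let $\mu$ be the mass, scaled so that $\mu(R)=1$. Define
\[
\alpha(s)=\mu([s_0,s]\times[t_0,t_1]),\qquad \beta(t)=\mu([s_0,s_1]\times[t_0,t]),
\]
\[
F(\alpha(s),\beta(t))=\mu([s_0,s]\times[t_0,t]).
\]
The maps $\alpha,\beta$ are increasing $C^3$ diffeomorphisms onto $[0,1]$. In these coordinates $\mu$ has the density $\rho=\partial_1\partial_2F$. Each of the three masses above is a quotient of two values of $\Delta$. Therefore the functions $F:(0,1)^2\to(0,1)$ form a definable family, indexed by $R$.

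We claim that there is $\delta>0$, independent of $R$, such that on some square of side $\delta$ all partial derivatives of $F$ of order at most $3$ are bounded by $1/\delta$. Apply (O3) to the graphs of the functions $F$. For one of the maps $\psi$ covering the graph of a given $F$, the image of $\pi=(\psi_1,\psi_2)$ has area at least $1/N$. Thus $\int|\det D\pi|\ge1/N$. Since $|\det D\pi|\le2$, the points within distance $1/(32N)$ of the boundary contribute at most $1/(4N)$ to the integral. So $|\det D\pi|\ge1/(2N)$ at some point farther from the boundary. By the inverse function theorem and the bounds on the derivatives of $\pi$, there is a local inverse on a square whose side depends only on $N$. Its derivatives up to order $3$ are bounded in terms of $N$. As $F=\psi_3\circ\pi^{-1}$ on that square, the claim follows.

Fix an integer $m$ with $32/(\delta m)\le2^{-13}/100$.

\emph{Construction.} Divide $[0,4m]^2$ into unit squares, and group them into $m^2$ \emph{cells} of size $4\times4$. For every unit square $Q$ and every cell $C$, choose unit squares $Q=Q_0,Q_1,\dots,Q_r$ such that consecutive squares meet in exactly one corner and $Q_r$ is one of the four central squares of $C$. This is possible because both chessboard colors occur among the central squares. Keep $Q_0$, and successively replace $Q_j$ by a square of side $1+j\varepsilon$ attached at the corresponding corner of the new $Q_{j-1}$. For small $\varepsilon>0$ the last square still lies in $C$.

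Form an area system whose two ordered sets are the first and the second coordinates of the corners of all these squares. Its constraints say that in each sequence every square has smaller area than the next. This system is solvable and does not depend on $\mathcal B$. For each cell insert a copy of $\mathcal B$, with $S$ and $T$ placed as consecutive blocks inside the two sides of the cell. The result is $\widehat{\mathcal B}$, and (1) holds.

\emph{Proof of (2).} In a $\varphi$-solution every unit square has smaller mass than every cell. So the masses of any two cells differ by a factor of at most $16$. Use normalized coordinates on the rectangle $R$ corresponding to $[0,4m]^2$. Each cell has measure between $1/(16m^2)$ and $16/m^2$. A side length of a cell is the total measure of a row or column of cells, and so it is at most $16/m$. Hence the mean of $\rho$ on every cell is at least $2^{-12}$.

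Since $32/m<\delta$, the square given by the claim contains a whole cell $X\times Y$. On a subrectangle with sides at most $\eta|X|$ and $\eta|Y|$, the density varies by at most $32\eta/(\delta m)\le2^{-13}\eta/100$. Taking $\eta=1$ gives $\rho\ge2^{-13}$ on the cell. On every such subrectangle we therefore have $\max\rho/\min\rho\le1+\eta/100$. The normalized coordinates of the copy of $\mathcal B$ in this cell satisfy (2).
\end{proof}

\subsection{Length systems and the reduction}

A \emph{length system} is a set of inequalities of the forms
\[
x+y<z,\qquad z<x+y,\qquad xy<zw
\]
in positive variables, not necessarily distinct. It holds \emph{up to the factor $\Gamma$} if it holds after every right side is multiplied by $\Gamma$.

\begin{lemma}\label{length}
From a length system $L$ one can compute in polynomial time an area system $\mathcal A(L)$ in which every variable corresponds to a pair of consecutive elements of $S$. If $L$ is solvable, then so is $\mathcal A(L)$. If strictly monotone maps satisfy $\mathcal A(L)$ up to the factor $\gamma$, then the distances within these pairs satisfy $L$ up to the factor $\gamma^{10}$.
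\end{lemma}

\begin{proof}
The set $S$ is a concatenation of one pair for each variable and of fresh triples, and $T$ is a concatenation of fresh triples. Write $|pq|$ for the distance between the images of $p$ and $q$.

For two monotone triples of $S$, express the \emph{comparison} $|pq|/|qr|<|p'q'|/|q'r'|$ by a fresh triple $a,b,c$ of $T$ and the constraints $(p,q,r;a,b,c)$ and $(r',q',p';c,b,a)$. They say that $|bc|/|ab|$ lies between the two ratios. They can be satisfied whenever the comparison holds. If they hold up to $\gamma$, then the comparison holds up to $\gamma^2$.

If two disjoint intervals of $S$ have outer ends $p,p'$ and inner ends $q,q'$, then $|pq|<|p'q'|$ is the single comparison $|pq|/|qq'|<|p'q'|/|q'q|$. Using fresh triples $p,q,r$ and $p',q',r'$ of $S$, we now translate the inequalities as follows:
\begin{align*}
x+y<z:&\quad x<|pq|,\quad y<|qr|,\quad |pr|<z;\\
z<x+y:&\quad z<|pr|,\quad |pq|<x,\quad |qr|<y;\\
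xy<zw:&\quad x<|pq|,\quad |qr|<z,\quad \frac{|pq|}{|qr|}<\frac{|p'q'|}{|q'r'|},\quad |p'q'|<w,\quad y<|q'r'|.
\end{align*}
In each line the comparisons imply the inequality, and they can be satisfied whenever it holds. Each line uses at most five comparisons, which gives the factor $\gamma^{10}$.
\end{proof}

Let $\chi$ be an instance on $n$ points. Put $k=c_0n+3$ and $\eta=4^{-2^k}$.

\begin{lemma}\label{robust}
One can compute in polynomial time a length system $L_\chi$ that is solvable if $\chi$ is realizable, and that can hold up to the factor $\Gamma=(1+\eta/100)^{10}$ only if $\chi$ is realizable.
\end{lemma}

\begin{proof}
Use the $2n$ coordinates as variables. After expanding a determinant, each orientation condition reads $p<q$, where $p=p_1+p_2+p_3$, $q=q_1+q_2+q_3$, and every $p_j,q_j$ is a product of two coordinates. Add variables $e,e',h_0,\dots,h_k$ with
\[
e<h_0+h_0,\qquad h_ih_i<h_{i+1}e\quad(0\le i<k),\qquad e+h_k<e'.
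\]
For each orientation condition add fresh variables $u_j,v_j,w_j$, $j=1,2,3$, with
\[
p_j<u_je,\quad v_je'<q_j,\quad u_1+u_2<w_1,\quad w_1+u_3<w_2,\quad w_2<w_3+v_3,\quad w_3<v_1+v_2.
\]

If $\chi$ is realizable, take the integer realization of~\cite{GPS}. Then $q\ge p+1$ and $p<2^{2^k}$, so $(1+2^{-2^k})p<q$. Choose $e=1$, each $h_i$ slightly above $2^{-2^i}$, and $e'$ slightly above $1+h_k$. Then $p<q/e'$, and the remaining variables can be chosen.

Conversely, suppose that the system holds up to $\Gamma$. The numbers $y_i=h_i/(\Gamma e)$ satisfy $y_0>1/(2\Gamma^2)>1/4$ and $y_{i+1}>y_i^2$. Thus $h_k>\eta e$ and $e'>(1+\eta)e/\Gamma$. For every orientation condition,
\[
p<\Gamma e\sum_j u_j<\Gamma^5e\sum_jv_j<\Gamma^6\frac{e}{e'}\,q<\frac{\Gamma^7}{1+\eta}\,q\le q,
\]
because $\Gamma^7\le\exp(0.7\eta)\le1+\eta$ for $\eta\le1/4$. So the coordinates realize $\chi$.
\end{proof}

\begin{theorem}\label{main}
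For every curved definable tolerance function $\varphi$, it is $\ER$-hard to decide whether a given graph is a $\varphi$-tolerance graph, even if the graph is co-bipartite. If $\varphi$ is semialgebraic over $\mathbb Q$, the problem is $\ER$-complete.
\end{theorem}

\begin{proof}
Let $L'$ be the solvable length system
\[
x_0+x_0<d,\qquad x_{i+1}d<x_ix_i\quad(0\le i\le k+1).
\]
Concatenate $\mathcal A(L')$ with a second copy in which the roles of $S$ and $T$ are exchanged. Insert $\mathcal A(L_\chi)$ so that its set $S$ lies inside the pair of $x_{k+2}$ in the first copy, and its set $T$ lies inside the pair of $x_{k+2}$ in the second copy. Call the result $\mathcal B$. Apply Lemma~\ref{calib}, Lemma~\ref{area} and Theorem~\ref{graph}, in this order, to obtain a co-bipartite graph $H_\chi$ in polynomial time.

If $\chi$ is realizable, then $\mathcal B$ and $\widehat{\mathcal B}$ are solvable. The pattern is then straight, and $H_\chi$ is a $\varphi$-tolerance graph.

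Conversely, let $H_\chi$ be a $\varphi$-tolerance graph. Then the pattern has a $\varphi$-realization, and $\widehat{\mathcal B}$ has a $\varphi$-solution. Take the maps and the intervals $X,Y$ of Lemma~\ref{calib}(2). They satisfy all of $\mathcal B$ up to the factor $1.01$, so both copies of $L'$ hold up to $\Gamma_0=1.01^{10}$. In either copy the numbers $y_i=\Gamma_0x_i/d$ satisfy $y_0<\Gamma_0^2/2<0.62$ and $y_{i+1}<y_i^2$. Hence
\[
x_{k+2}/d<0.62^{\,4\cdot2^k}<\eta .
\]
We have $d\le|X|$ in the first copy and $d\le|Y|$ in the second. So the images of the two sets of $\mathcal A(L_\chi)$ have diameters at most $\eta|X|$ and $\eta|Y|$. By Lemma~\ref{calib}(2) again, $\mathcal A(L_\chi)$ is satisfied up to the factor $1+\eta/100$. Lemmas~\ref{length} and~\ref{robust} show that $\chi$ is realizable.

If $\varphi$ is semialgebraic over $\mathbb Q$, then~\eqref{adj} expresses the existence of a representation by an existential sentence of polynomial size.
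\end{proof}

The proof also shows, unconditionally, that the polynomial bound of~\cite{HS} on the size of representations fails for curved polynomials.

\begin{corollary}
Let $\varphi$ be a curved polynomial tolerance function with rational coefficients. For infinitely many $N$ there is a $\varphi$-tolerance graph on $N$ vertices such that every representation with rational tolerances needs $2^{N^{\Omega(1)}}$ bits.
\end{corollary}

\begin{proof}
Take $H_\chi$ for a realizable $\chi$ on $n$ points. It has $n^{O(1)}$ vertices. In the $\varphi$-solution extracted from a representation, all values are tolerances of vertices. Consider the rectangle spanned by the two pairs of $x_{k+2}$. Its mass is positive and is at most $1.01\eta^2$ times the mass of its cell. If every tolerance has at most $b$ bits, then the quotient of these masses is a positive rational number with $O(b)$ bits. Thus $b=\Omega(2^k)$.
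\end{proof}

\section{The recognition problem for weighted means}\label{sec:means}

We now treat the functions $\varphi_\lambda$. For $\lambda\ge1/2$ we extend the triangle model of~\cite{KKLS}. We then use the theorem that, for every convex polygon, recognizing the intersection graphs of its homothets is NP-hard~\cite{KP,Br}.

\begin{lemma}\label{upper}
For $1/2\le\lambda\le1$, recognizing $\varphi_\lambda$-tolerance graphs is NP-hard.
\end{lemma}

\begin{proof}
For a vertex with $|I_v|>t_v$, put $d_v=(|I_v|-t_v)/\lambda$. Let $S_v$ be the set of points $(x,y)$ with $t_v\le y\le t_v+d_v$ and
\[
l_v+t_v/2+(\lambda-\tfrac12)(y-t_v)\le x\le r_v-t_v/2-(\lambda-\tfrac12)(y-t_v).
\]
This is a symmetric trapezoid with height $d_v$, lower base $\lambda d_v$ and upper base $(1-\lambda)d_v$; for $\lambda=1$ it is a triangle. The possible sets $S_v$ are exactly the homothets of one polygon $\Pi_\lambda$ that lie in the open upper half-plane.

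Let $t_u\le t_v$. Horizontal sections do not grow with $y$, so $S_u$ and $S_v$ meet if and only if they meet at height $t_v$. This happens exactly when $|I_u|$, $r_u-l_v$ and $r_v-l_u$ are all at least $(1-\lambda)t_u+\lambda t_v$. As $|I_v|>t_v$, this is condition~\eqref{adj}.

Given a graph $G$, let $G'$ arise by replacing each vertex with two adjacent twins. If $G$ is an intersection graph of homothets of $\Pi_\lambda$, then so is $G'$, and $G'$ is a $\varphi_\lambda$-tolerance graph. Conversely, take a representation of $G'$ and keep from each pair a twin $v$ of smaller tolerance. Adjacency to the other twin gives $|I_v|\ge t_v$. Enlarging all intervals slightly makes these inequalities strict without changing the graph. The sets $S_v$ then represent $G$.
\end{proof}

\begin{lemma}\label{lower}
For $0\le\lambda<1/2$, recognizing $\varphi_\lambda$-tolerance graphs is NP-hard.
\end{lemma}

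\begin{proof}
Write $\varphi(s,t)=\varphi_\lambda(s,t)=\lambda(s+t)+(1-2\lambda)\min\{s,t\}$. This function is supermodular. We reduce from monotone not-all-equal 3-SAT, which is NP-complete~\cite{Sch}.

\emph{A threshold problem.} We construct \emph{nodes}, each either left or right, and \emph{links}, each joining a left node to a right node. A link $\ell$ has a sign $\epsilon(\ell,\nu)\in\{+,-\}$ at each of its two nodes $\nu$. A \emph{solution} consists of real numbers $t_\ell,\theta_\nu$ and signs $\sigma_\nu$ such that
\begin{equation}\label{thr}
\epsilon(\ell,\nu)\,\sigma_\nu\,(t_\ell-\theta_\nu)>0\quad\text{whenever $\ell$ is incident with $\nu$.}
\end{equation}
To \emph{tie} two nodes is to join them by two links, with signs $(+,+)$ and $(-,-)$. If the nodes have equal $\sigma$, these links can be satisfied for any thresholds. Otherwise they require each threshold to be smaller than the other.

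For each variable take a left and a right node, and tie them. For each clause $\{x,y,z\}$ take nodes $\nu_1,\dots,\nu_4$, alternately left and right. Tie them to the nodes of $x,y,z,z$, respectively, on the opposite side. With indices modulo $4$, join $\nu_i$ to $\nu_{i+1}$ by a link with sign $+$ at $\nu_i$ and sign $-$ at $\nu_{i+1}$. If $\sigma_{\nu_i}=\sigma_{\nu_{i+1}}=\sigma$, this link can be satisfied exactly when $\sigma(\theta_{\nu_{i+1}}-\theta_{\nu_i})>0$. Otherwise it can always be satisfied. The four conditions are contradictory exactly when all four signs $\sigma_{\nu_i}$ agree. So a solution exists if and only if the formula has a not-all-equal assignment.

\emph{The graph.} Identify the nodes with the integers $1,\dots,M$, with the left nodes first. The \emph{span} of a link is the interval between its nodes. For each node $\nu$ take three \emph{guards} $\nu^+,\nu^-,\nu^0$. Their span is $[\nu-\frac12,\nu]$ if $\nu$ is left, and $[\nu,\nu+\frac12]$ if $\nu$ is right. The vertex set of $H$ consists of $M+1$ copies of the set of links and guards. Two vertices are adjacent when their spans intersect, with one exception: within a single copy, a link $\ell$ incident with $\nu$ is adjacent neither to $\nu^{\epsilon(\ell,\nu)}$ nor to $\nu^0$.

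\emph{Suppose that $H$ has a representation.} Let $W^i_\nu$ consist of the guards of $\nu$ and the links incident with $\nu$, in copy $i$. For fixed $\nu$ these sets are completely adjacent to each other. By Lemma~\ref{long}(1), all but at most one of them are long. So there is a copy in which $W^i_\nu$ is long for every $\nu$, and we work in that copy.

The set $W^i_\nu$ is the union of a clique of guards and a clique of links, and its non-edges form a connected graph. By Lemma~\ref{long}(3), it contains no $x\ll v\ll y$. Hence either $g\ll\ell$ for all its non-adjacent pairs of a guard $g$ and a link $\ell$, or $\ell\ll g$ for all of them. Assume the former; the latter is its mirror image. Put $D(t)=\varphi(t_{\nu^+},t)-\varphi(t_{\nu^-},t)$. A link of sign $+$ at $\nu$ is adjacent to $\nu^-$ and not to $\nu^+$, so $D(t_\ell)>r_{\nu^+}-r_{\nu^-}$. For a link of sign $-$ the reverse strict inequality holds. By supermodularity $D$ is monotone. So some threshold separates the tolerances of the two kinds of links at $\nu$, and we obtain a solution of~\eqref{thr}.

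\emph{Suppose that~\eqref{thr} has a solution.} At each node $\nu$ we choose numbers $s_g,a_g$ for its guards and $b_{\ell,\nu}$ for its links such that
\begin{equation}\label{minpat}
\min\{s_g,t_\ell\}-a_g-b_{\ell,\nu}
\end{equation}
is positive for the non-adjacent pairs and negative for the adjacent pairs. Assume $\sigma_\nu=+$; otherwise exchange the roles of $\nu^+$ and $\nu^-$. Let $0<\delta<\min_\ell|t_\ell-\theta_\nu|$, the minimum being over the links at $\nu$. Set $s_{\nu^\pm}=\theta_\nu\pm\delta$, $a_{\nu^+}=\delta$ and $a_{\nu^-}=0$. The value~\eqref{minpat} for $\nu^+$ minus that for $\nu^-$ is then $\epsilon(\ell,\nu)\delta$. Choose $b_{\ell,\nu}$ so that the two values sum to zero. Finally take $s_{\nu^0}=0$ and $a_{\nu^0}$ sufficiently negative.

Scale all these numbers by a common factor, so that their absolute values are below $1/10$. In copy $i\ge1$, add $i$ to every $s_g,t_\ell$, and add $i/2$ to every $a_g,b_{\ell,\nu}$. Within one copy this does not change~\eqref{minpat}. Between different copies $i,j$ its value is less than $-|i-j|/2+3/10<0$.

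Use the numbers $s_g,t_\ell$ as tolerances. Multiply all spans by a large factor. At each node $\nu$, extend the span of each guard $g$ beyond the node by $(1-2\lambda)a_g+\lambda s_g$, and that of each incident link $\ell$ by $(1-2\lambda)b_{\ell,\nu}+\lambda t_\ell$. For such a pair, $\varphi(s_g,t_\ell)$ minus the overlap equals $(1-2\lambda)$ times~\eqref{minpat}, so the adjacency is correct. Any other two original spans overlap by at least $1/2$ or are at distance at least $1/2$. Their adjacency is correct when the factor is large enough. Thus $H$ has a representation.
\end{proof}

We can now state the classification. Recall that $\varphi$ is \emph{homogeneous} if, for some $d$, we have $\varphi(cs,ct)=c^d\varphi(s,t)$ for all $c,s,t>0$.

\begin{theorem}\label{tri}
Let $\varphi$ be a continuous tolerance function that is semialgebraic over $\mathbb Q$. Suppose that $\varphi$ is $C^2$, or that it is homogeneous and $C^2$ off the diagonal. Then the recognition of $\varphi$-tolerance graphs
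\begin{enumerate}
\item takes linear time if $\varphi$ is constant;
\item is NP-complete if $\varphi$ is neither constant nor curved, in which case $\varphi(s,t)=\varphi_\lambda(g(s),g(t))$ for some $\lambda\in[0,1]$, where $g(t)=\varphi(t,t)$;
\item is $\ER$-complete if $\varphi$ is curved.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (1) is the recognition of interval graphs, and (3) is Theorem~\ref{main}. Let $\varphi$ be neither constant nor curved. Then $g$ is not constant, because $g(s)\le\varphi(s,t)\le g(t)$ for $s\le t$.

If $\varphi$ is $C^2$, then $\Delta$ vanishes identically. The equation $\Delta(s,t;s,t)=0$ gives the stated form with $\lambda=1/2$.

If $\varphi$ is homogeneous of degree $d$, then $d>0$. On the region $s<t$, the derivative $\partial_1\varphi$ depends only on $s$, and $\partial_2\varphi$ only on $t$. By homogeneity they equal $as^{d-1}$ and $bt^{d-1}$, where $a=\partial_1\varphi(1,2)$ and $b=\partial_2\varphi(\frac12,1)$ are nonnegative algebraic numbers. Euler's identity gives $\varphi(s,t)=(as^d+bt^d)/d$ for $s<t$, and continuity extends this to $s=t$. This is the stated form with $\lambda=b/(a+b)$.

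The functions $\varphi$ and $\varphi_\lambda$ define the same class of graphs. In one direction, replace each tolerance $t$ by $g(t)$. In the other direction, note that a $\varphi_\lambda$-representation may be scaled. By~\eqref{adj}, we may also add any $c>0$ to all tolerances while extending all intervals by $c/2$ at both ends. These operations move all tolerances into the image of $g$, which contains an interval.

NP-hardness now follows from Lemmas~\ref{upper} and~\ref{lower}. For membership in NP, guess the order of the tolerances and, for each non-edge, a term of~\eqref{adj} that is too small. What remains is a homogeneous system of linear inequalities over the fixed number field $\mathbb Q(\lambda)$, in which every strict inequality may be given slack $1$. If it is feasible, Cramer's rule gives a solution of polynomial size, and this can be checked in polynomial time.
\end{proof}

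\section{Concluding remarks}\label{sec:end}

We have shown that recognition is $\ER$-hard for every definable tolerance function that is not piecewise of the form $f(s)+h(t)$, and we have classified the smooth and the homogeneous families of Theorem~\ref{tri} completely. Some piecewise additive functions are not covered. They include piecewise linear functions with kinks off the diagonal, and the functions $f(\min)+h(\max)$ in which $f$ and $h$ are not affinely related. We conjecture that recognition is NP-hard for every non-constant continuous definable tolerance function. Monotonicity enters Theorem~\ref{main} only through Lemma~\ref{long}, and it would be interesting to know whether it can be dropped.

\end{document}
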